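\documentclass[amsmath,amssymb,twocolumn,prl,aps]{revtex4}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Cluster Law for the Density of States at a Randomly Hybridized Flat Band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antisymmetric disorder couples the compact states of a flat band to a dispersive band and leaves their bare energy $E_{FB}$ fixed. Perturbation theory has produced two singularities of the density of states in this setting, a logarithm and an inverse square root. We show that they belong to an infinite sequence. For cross-stitch lattices of any dimension, with any real finite-range hopping and any disorder strength, we prove that:
(i) the density of states scales as $|E-E_{FB}|^{m/2-1}$ with an exact amplitude, where $m$ is the least number of cells holding a dispersive wave packet with mean energy on the opposite side of $E_{FB}$;
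(ii) a logarithm appears only when $E_{FB}$ equals the mean energy of the dispersive band;
(iii) for nearest-neighbor hopping, a gap opens exactly when the clean bands separate, with an explicit Lifshitz tail at the threshold;
(iv) the spectrum near $E_{FB}$ is pure point, with inverse localization length $-\ln|E-E_{FB}|+O(1)$.
\end{abstract}

\maketitle

{\sl Introduction ---}
A flat band has no kinetic energy of its own, so its response to disorder depends on how the disorder acts on its compact localized states (CLS)~\cite{reviews,chalker}. In the cross-stitch lattice this action splits into two parts. A potential that is symmetric within a unit cell shifts the CLS, and an antisymmetric one couples it to the dispersive band~\cite{detangling}.

Bodyfelt, Leykam, Danieli, Yu and Flach~\cite{BLDYF} studied purely antisymmetric disorder on the cross-stitch chain, using perturbation theory and numerics. They found a localization length that tends to zero logarithmically at the flat band energy $E_{FB}$. Their density of states diverges logarithmically when the intracell hopping $t$ vanishes, and as an inverse square root above $E_{FB}$ when $t>0$. They argued that such divergences survive in higher dimensions. The other side of $E_{FB}$ was left without a theory. There they observed a vanishing density at $t=1$ and a gap beyond some $t_c>1$, and could neither locate $t_c$ nor detect Lifshitz tails.

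Later work has treated weak uncorrelated disorder~\cite{leykam17,luck19}, the lifetime of the CLS~\cite{gneiting}, and mobility edges in quasiperiodic potentials~\cite{danieli15,lu25}. Rigorous results exist for a different class of random block operators, of Bogoliubov--de Gennes type~\cite{KMM}. For the singularities caused by antisymmetric disorder we know of no advance on Ref.~\cite{BLDYF}, whose findings are reviewed in Ref.~\cite{fano}.

Here we determine the singularity on both sides of $E_{FB}$ in every dimension. Its exponent is set by an integer, the size of the smallest cluster of cells that can bind a state on the given side. This integer grows in steps and without bound as the flat band approaches the edge of the dispersive band. We also find $t_c$ and the tails at the gap, and prove localization near $E_{FB}$. The disorder strength is arbitrary throughout. Proofs are given in the Supplemental Material.

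{\sl Model ---}
Each cell $n\in\mathbb{Z}^d$ contains two sites, joined by a hopping $-t$ and carrying potentials $\pm\epsilon_n$. Both sites are joined to both sites of cell $n'$ by a hopping $-A_{n-n'}$. The amplitudes $A_n=A_{-n}$ are real and of finite range, with $A_0=0$, and they connect the lattice. We write $|n|$ for the least number of hops from $0$ to $n$. The $\epsilon_n$ are independent and uniform on $[-W/2,W/2]$. Nearest-neighbor hopping means $A_n=1$ on the $2d$ unit vectors, and its $d=1$ case is the chain of Ref.~\cite{BLDYF}.

From now on $E$ is measured from $E_{FB}=t$. In terms of the even and odd amplitudes $p_n,f_n$ of each cell~\cite{detangling}, the Hamiltonian is
\begin{equation}
H=\begin{pmatrix}-2(t+A)&\epsilon\\ \epsilon&0\end{pmatrix},
\label{eq:H}
\end{equation}
where $\epsilon$ is diagonal. Let $N(E)$ be the number of states per cell with energy strictly between $0$ and $E$, and let $\rho=|dN/dE|$.

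Eliminating $f_n=\epsilon_np_n/E$ gives $Kp=0$, with
\begin{equation}
K=x^2+T-\eta,\qquad T=-\sgn(E)\,(t+A).
\label{eq:K}
\end{equation}
Here $\eta=|E|/2$, and the diagonal matrix $x$ has entries $x_n=|\epsilon_n|/\sqrt{2|E|}$. They are uniform on $[0,1/z]$, where
\begin{equation}
z=\sqrt{8|E|}/W.
\end{equation}
Let $\nu(K)$ be the number of negative eigenvalues of $K$. In every finite sample,
\begin{equation}
\#\{\text{levels of $H$ between $0$ and $E$}\}=\nu(K).
\label{eq:count}
\end{equation}

{\sl Disorder ---}
As $E\to0$, a typical cell becomes a hard wall for $K$. Only a fraction of order $z$ of the cells keep $x_n$ of order one. A level therefore needs a cluster of such cells on which $T$ can be negative. Writing $T_S$ for the restriction of $T$ to a set $S$ of cells, define
\begin{equation}
m=\min\{|S|:\ \nu(T_S)\ge1\}.
\label{eq:m}
\end{equation}
This is the least support of a dispersive wave packet whose mean energy has the sign opposite to $E$. It is finite exactly when the dispersive band extends to that opposite side. The minimal clusters carry the total weight
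\begin{equation}
V=\sum_{\substack{S\ni0\\|S|=m}}\operatorname{vol}\{x\in[0,\infty)^S:\ \nu(x^2+T_S)\ge1\}.
\label{eq:V}
\end{equation}
Only connected sets contribute, so the sum has finitely many nonzero terms.

Our main result is the following. Fix $A$, $t$, $W$ and a side of the flat band on which $m<\infty$. Then $N$ is absolutely continuous near $0$ on that side. If $t\ne0$, then $0<V<\infty$ and, as $E\to0$,
\begin{equation}
\rho(E)=\frac{V}{2|E|}\left(\frac{8|E|}{W^2}\right)^{m/2}[1+o(1)].
\label{eq:main}
\end{equation}
If $t=0$, then $m=2$ on both sides, $V$ diverges, and
\begin{equation}
\rho(E)=\frac{4\sum_n|A_n|}{W^2}\,\ln\frac1{|E|}+O(1).
\label{eq:log}
\end{equation}
Both laws hold for the density itself, at almost every $E$, with no smoothing in energy.

For $t>0$ and $E>0$ a single cell suffices. Then $m=1$, $V=\sqrt t$, and $\rho\simeq W^{-1}\sqrt{2t/E}$ for every $A$ and $d$. On the chain, this and Eq.~\eqref{eq:log} prove the two leading laws of Ref.~\cite{BLDYF}. (The logarithmic coefficient given there is half of ours, which corresponds to counting per site.)

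{\sl Exponent steps and gap ---}
Now take nearest-neighbor hopping, $t>0$ and $E<0$. A sign change on one sublattice turns $T$ into $t-A$. Hence $m$ is the least size of a cluster whose largest adjacency eigenvalue exceeds $t$. Finding it is the discrete Faber--Krahn problem~\cite{FK}. A chain segment of $k$ cells has largest eigenvalue $2\cos[\pi/(k+1)]$, so for $d=1$ and $0<t<2$,
\begin{equation}
\rho(E)\propto|E|^{m/2-1},\qquad
m=\left\lfloor\frac{\pi}{\arccos(t/2)}\right\rfloor .
\label{eq:steps}
\end{equation}
The exponent takes the values $0,\frac12,1,\frac32,\dots$ and jumps at $t=1,\sqrt2,(1+\sqrt5)/2,\dots$, whatever the value of $W$. For $d\ge2$ the first three jumps are at $t=1,\sqrt2,2$, the last being set by a plaquette. At each jump the larger exponent applies, with no logarithm. The limit in Eq.~\eqref{eq:main} is taken at fixed $t$.

The first amplitudes can be expressed through the complete elliptic integrals $\mathsf K(\kappa)$ and $\mathsf E(\kappa)$ of modulus $\kappa$. For $0<t<1$ the density below the flat band has a finite limit,
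\begin{equation}
\rho(0^-)=\frac{8d}{W^2}\,[\mathsf K(\kappa)-\mathsf E(\kappa)],\qquad\kappa=\sqrt{1-t^2}.
\label{eq:dimer}
\end{equation}
At $t=1$ dimers no longer bind, and trimers give
\begin{equation}
\rho(E)\simeq24\sqrt2\,d(2d-1)\,v_3\,\frac{\sqrt{|E|}}{W^3},
\label{eq:trimer}
\end{equation}
with $v_3=\int_0^1\sqrt{1-u^2}\,\mathsf K(\sqrt{1-u^2})\,du$. This accounts for the vanishing density reported at $t=1$ in Ref.~\cite{BLDYF}.

Since $m$ is finite for all $t<2d$, no gap adjoins the flat band in that range. For $t>2d$ the interval $E_g<E<0$ is empty, where $E_g=-2(t-2d)$. Thus
\begin{equation}
t_c=2d\quad\text{for every }W>0 .
\label{eq:tc}
\end{equation}
For $t\ge t_c$ put $\delta=(E_g-E)/2$. As $\delta\to0^+$,
\begin{equation}
\ln N(E)=-\beta\left(\frac{c_d}{\delta}\right)^{d/2}\ln\frac1\delta\;[1+o(1)].
\label{eq:tail}
\end{equation}
Here $c_d$ is the lowest Dirichlet eigenvalue of $-\nabla^2$ in a ball of unit volume, so $c_1=\pi^2$. For $t>t_c$ we have $\beta=1/2$, which is the known Lifshitz tail of a potential with a power-law distribution~\cite{lifshitz,BK}. At $t=t_c$ we have $\beta=1$, because the effective disorder itself diverges at the edge.

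{\sl Localization ---}
For every $A$ there is a $c>0$ such that, for all $t$ and $W$, the spectrum in $|E|<cW^2$ is almost surely pure point. Define the decay rate of a state $\psi_n=(p_n,f_n)$ by $\xi^{-1}=\liminf_{|n|\to\infty}|n|^{-1}\ln(1/|\psi_n|)$. The window has a complete set of eigenstates with
\begin{equation}
\xi^{-1}=\ln\frac{W^2}{|E|}+O(1),
\label{eq:xi}
\end{equation}
where the error has a nonrandom bound. The logarithmic law, including its unit coefficient, is thus independent of dimension.

On the chain we can go one order further. Let $\xi^{-1}$ be the Lyapunov exponent of the recursion $Kp=0$. For $0\le t<2$,
\begin{equation}
\xi^{-1}=\ln\frac{W^2}{8|E|}-2+\frac{2\pi\sqrt{2t|E|}}{W}\,\Theta(-E)+o(\sqrt{|E|}),
\label{eq:xi1}
\end{equation}
with $\Theta$ the unit step. The first two terms are those of Ref.~\cite{BLDYF}. The third shows that the excess of levels above the flat band shortens $\xi$ below it.

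{\sl Generalizations ---}
The exponents do not rely on a uniform distribution. Let the $\epsilon_n$ be bounded, independent and identically distributed, with $cu\le\Prob(|\epsilon_n|\le u)\le Cu$ for small $u$ and some $c,C>0$. Then $|\epsilon_n|$ can be coupled to lie between two uniform variables. Since $\nu(K)$ is nonincreasing in each $|\epsilon_n|$, Eq.~\eqref{eq:count} places $N$ between the corresponding two uniform results. Up to bounded factors, $N$ is therefore $|E|^{m/2}$ for $t\neq0$ and $|E|\ln(1/|E|)$ for $t=0$. Equations~\eqref{eq:tc} and \eqref{eq:tail} are unchanged.

Independence does matter. On the chain with $\epsilon_n=\lambda\cos(2\pi\alpha n+\theta)$ and irrational $\alpha$, two neighbors cannot both be weakly coupled:
\begin{equation*}
\epsilon_n^2+\epsilon_{n+1}^2\ge b=\lambda^2(1-|\cos2\pi\alpha|).
\end{equation*}
Take $t>0$ and $-\min(t,tb/16)<E<0$. Then $K_{nn}\ge x_n^2+t/2$, so $K_{nn}K_{n+1,n+1}\ge tb/(4|E|)>4$. Sharing each diagonal entry equally between its two bonds writes $K$ as a sum of positive $2\times2$ blocks. The quasiperiodic chain thus has a gap for every $t>0$, whereas the random chain needs $t>2$.

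{\sl Conclusion ---}
The density of states beside a randomly hybridized flat band is governed by the smallest dispersive wave packet on its far side. This rule gives an infinite sequence of exponents with exact amplitudes, and it settles the gap question raised in Ref.~\cite{BLDYF}. Our proofs use CLS confined to one cell. They do not cover overlapping CLS, such as those of the Lieb lattice.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section{Supplemental Material}

Unless stated otherwise, we use periodic samples of $M$ cells with large even sides. The density of states measure is the weak limit of their averaged level distributions. Disorder averages are written $\langle\cdot\rangle$. The positive constants $c,C$ and all error terms may depend on $A,t,W$, but not on $M$.

The Schur complement of $K$ on a set $S$ is $F=K_S-K_{SS^c}K_{S^c}^{-1}K_{S^cS}$. We often use the additivity of inertia~\cite{haynsworth}, $\nu(K)=\nu(K_{S^c})+\nu(F)$. Every principal submatrix of $K$ is almost surely invertible, since its determinant is a nonzero polynomial in the $x_n$.

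\medskip
{\sl Level Counting ---}
Almost surely $|\det H|=\prod_n\epsilon_n^2\ne0$. The quadratic form of $H$ vanishes on the $M$-dimensional subspace $p=0$, so $H$ has exactly $M$ eigenvalues of each sign. The matrix $\sgn(E)(H-E)$ has $f$-block $-|E|$, and its Schur complement on the $p$ variables is $2K$. It therefore has $M+\nu(K)$ negative eigenvalues, which proves Eq.~\eqref{eq:count}.

Moreover, $K$ is positive on the set of cells with $x_n^2>\|T\|+\eta$. For small $E$ this gives
\begin{equation}
\langle\nu(K)\rangle/M\le Cz .
\label{S:crude}
\end{equation}
In particular, no weight collects at $E=0$ as $M\to\infty$.

\medskip
{\sl Green's Function ---}
We use fractional moments~\cite{AM} in their self-avoiding walk form~\cite{hundertmark}. For any finite set $\Gamma$ of cells let $G^\Gamma=K_\Gamma^{-1}$. Then $G^\Gamma_{ii}=1/(x_i^2-\sigma)$, with $\sigma$ independent of $x_i$. If $x_*=\sqrt{\max(\operatorname{Re}\sigma,0)}$, then $|x^2-\sigma|\ge(x-x_*)^2$. Averaging $|G^\Gamma_{ii}|^{1/3}$ over $x_i$ alone therefore gives at most
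\begin{equation*}
z\int_0^{1/z}|x-x_*|^{-2/3}dx\le5z^{2/3}.
\end{equation*}
For $j\ne i$ we have $G^\Gamma_{ij}=-G^\Gamma_{ii}\sum_{k\ne i}T_{ik}G^{\Gamma\setminus i}_{kj}$, and the sum does not involve $x_i$. Iterate this identity and use $|a+b|^{1/3}\le|a|^{1/3}+|b|^{1/3}$. Each hop costs at most $5z^{2/3}\sum_n|A_n|^{1/3}$, and at least $|i-j|$ hops are needed. Hence
\begin{equation}
\langle|G^\Gamma_{ij}|^{1/3}\rangle\le(Cz^{2/3})^{|i-j|+1}\qquad(z\le c),
\label{S:fm}
\end{equation}
with $c,C$ depending on $A$ only.

At a nonreal energy $\zeta$ the same proof applies to $\epsilon^2/(2\zeta)-t-A-\zeta/2$, with $z=\sqrt{8|\zeta|}/W$. The inverse of this matrix is twice the $p$-block of $(H-\zeta)^{-1}$. Strong resolvent convergence and Fatou's lemma then extend Eq.~\eqref{S:fm} to infinite $\Gamma$.

\medskip
{\sl Density of States ---}
Fix a side with $m<\infty$. We treat $z$ and $\eta$ as independent variables in the region
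\begin{equation}
W^2z^2/32\le\eta\le W^2z^2/16,\qquad z\ \text{small},
\label{S:region}
\end{equation}
and put $\Phi(z,\eta)=\langle\nu(K)\rangle/M$. Physical energies lie on the upper boundary of this region. We compute the derivative of $\Phi$ in $z$, and then show that its dependence on $\eta$ is of lower order. All estimates are uniform in the region \eqref{S:region}.

\smallskip
{\it Step 1. Clusters that are too small.}
By definition, $T_S\ge0$ whenever $|S|\le m-1$. We claim that
\begin{align}
T_S&\ge c&&\text{for }1\le|S|\le m-2,\label{S:strict}\\
x^2+T_S&\ge c\,\min\bigl(1,\max_{n\in S}x_n^2\bigr)&&\text{for }|S|=m-1\ge1.\label{S:coercive}
\end{align}
Suppose that $u\ne0$ lives on at most $m-2$ cells and $(u,Tu)=0$. The restriction of $T$ stays nonnegative when any cell $j$ is added to the support of $u$. This forces $(Tu)_j=0$ for all $j\in\mathbb Z^d$. After a Fourier transform, a product of two nonzero trigonometric polynomials would then vanish identically, which is impossible. Since only finitely many matrices $T_S$ of a given size occur, Eq.~\eqref{S:strict} follows.

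The same argument shows that for $|S|=m-1$ a null vector of $T_S$ has no zero entry. Hence $T_S+P_i\ge c$, where $P_i$ projects on any one cell $i\in S$. Now $x^2+T_S\ge\min(1,x_i^2)(T_S+P_i)$ gives Eq.~\eqref{S:coercive}.

\smallskip
{\it Step 2. Reduction to a fixed ball.}
Let $B=\{n:|n|\le r\}$ with $r=2m+5$. Let $X=\{0\}$, or $X=\{0,j\}$ with $0<|j|\le2$. Set $x=0$ on $X$, and denote the resulting Schur complements of $K$ and $K_B$ on $X$ by $F$ and $F_B$.

By the resolvent identity, each entry of $F-F_B$ is a fixed finite linear combination of products $G^{B\setminus X}_{ik}G^{X^c}_{k'i'}$ with $|i|,|i'|\le3$ and $|k|,|k'|\ge r$. Equation~\eqref{S:fm} and the Cauchy--Schwarz inequality give $\langle\|F-F_B\|^{1/6}\rangle\le Cz^{2(r-3)/3}$. By Markov's inequality,
\begin{equation}
\Prob\bigl(\|F-F_B\|>z^{2m}\bigr)\le Cz^{m+1}.
\label{S:local}
\end{equation}

Within $B$, cells with large $x_n$ can be removed. Let $R$ be a sufficiently large constant. Suppose that $x_n\ge y$ on $B\setminus S$, where $R\le y\le2/z$. Then $K_{B\setminus S}\ge y^2/2$ and $\eta=O(y^{-2})$, so
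\begin{equation}
\nu(K_B)=\nu\bigl(x^2+T_S+O(y^{-2})\bigr).
\label{S:wall}
\end{equation}
The matrix on the right is the Schur complement of $K_B$ on $S$. For empty $S$ the count is zero.

\smallskip
{\it Step 3. The derivative in $z$.}
Differentiate $\Phi=M^{-1}z^M\int_{[0,1/z]^M}\nu(K)\,dx$ and use translation invariance. For almost every $z$,
\begin{equation}
z\,\partial_z\Phi=\bigl\langle\nu(K)-\nu(K|_{x_0=1/z})\bigr\rangle
=\Prob\bigl(x_0^2<-F\le z^{-2}\bigr)\equiv\Pi(z,\eta),
\label{S:russo}
\end{equation}
where $X=\{0\}$. This is an analogue of Russo's formula in percolation~\cite{russo}.

Call cell $0$ \emph{pivotal} if resetting $x_0$ to a value $\ell$ lowers $\nu(K_B)$. This event has probability $\Pi_B(\ell)=\Prob(x_0^2<-F_B\le\ell^2)$. Averaging over $x_0$ gives $\Prob(|x_0^2+F_B|\le z^{2m})\le Cz^{m+1}$. Together with Eq.~\eqref{S:local}, this yields
\begin{equation}
\Pi_B\bigl(1/(2z)\bigr)-Cz^{m+1}\le\Pi\le\Pi_B(2/z)+Cz^{m+1}.
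\label{S:sandwich}
\end{equation}
Steps 4 and 5 apply to both of these values of $\ell$.

\smallskip
{\it Step 4. The pivotal probability for $t\ne0$.}
Let $S$ consist of the $m$ cells of $B$ with the smallest $x_n$, and let $y$ be the largest of these $m$ values. Suppose that $\nu(K_B)\ge1$ and $y>R$. Apply Eq.~\eqref{S:wall} to the other $m-1$ cells of $S$.

For $m=1$ this is a contradiction. It is also a contradiction for $m=2$, since then $T_{00}=|t|>0$. For $m\ge3$, Eq.~\eqref{S:coercive} shows that those $m-1$ values are all at most $C/y$. In every case, $\nu(K_B)\ge1$ thus confines $x_S$ to a fixed region of finite volume, because
\begin{equation*}
\int_R^\infty y^{1-m}dy<\infty\qquad(m\ge3).
\end{equation*}
This includes the values of $t$ at which $m$ jumps.

Now write
\begin{equation*}
z^{-m}\Pi_B=\sum_{S\subset B,\ |S|=m}\ \int_{[0,1/z]^S}dx_S\;
\Prob\bigl(0\text{ is pivotal and $S$ holds the $m$ smallest values}\,\big|\,x_S\bigr).
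\end{equation*}
The integrand is at most one and vanishes outside the region just found. Fix $x_S$ with positive entries and $\det(x^2+T_S)\ne0$, which excludes only a null set. As $z\to0$, the other $x_n$ tend to infinity in probability. By Eq.~\eqref{S:wall}, $\nu(K_B)$ tends to $\nu(x^2+T_S)$ before the reset and to $\nu(x^2+T_{S\setminus0})$ after it.

These two limits agree if $0\notin S$. If $0\in S$, the second is zero. Since $B$ contains every connected set of $m$ cells through $0$, dominated convergence and Eq.~\eqref{S:sandwich} give
\begin{equation}
\Pi=Vz^m[1+o(1)],\qquad V<\infty .
\label{S:Pi}
\end{equation}
Also $V>0$, because a negative eigenvalue of $T_S$ survives for small $x_S$.

\smallskip
{\it Step 5. The pivotal probability for $t=0$.}
Here $m=2$. Let $x_i<x_j=y<w$ be the three smallest values in $B$. The event $y\le R$ has probability $O(z^2)$, so assume $y>R$. Then $K_{B\setminus i}=x[1+O(y^{-2})]x$ is positive. Thus $\nu(K_B)$ equals one if $x_i^2<\sigma$ and zero otherwise, where
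\begin{equation}
\sigma=\eta+[1+O(y^{-2})]\sum_{k\in B\setminus i}\frac{A_{i-k}^2}{x_k^2},
\qquad
\sqrt\sigma=\frac{|A_{i-j}|}{y}+O(y^{-3}+w^{-1}).
\label{S:sigma}
\end{equation}
We used $\sqrt\eta=O(z)=O(1/w)$.

Now reset $x_0$ to $\ell\ge w/2$. If $i=0$, the count becomes zero. If $j=0$, the threshold $\sqrt\sigma$ becomes $O(1/w)$. Otherwise $\sqrt\sigma$ still obeys the second estimate in Eq.~\eqref{S:sigma}. Apart from a set of $x_i$ of length $O(y^{-3}+w^{-1})$, cell $0$ is therefore pivotal exactly when $0\in\{i,j\}$ and $x_i<|A_{i-j}|/y$.

The exceptional sets have total probability at most
\begin{equation*}
Cz^2\Bigl(\int_R^\infty y^{-3}dy+\Bigl\langle\int_0^w\frac{dy}{w}\Bigr\rangle\Bigr)=O(z^2).
\end{equation*}
The two choices $i=0$ and $j=0$ contribute equally. With Eq.~\eqref{S:sandwich} we obtain
\begin{equation}
\Pi=2z^2\sum_n|A_n|\int_R^{1/z}(1-zy)^{|B|-2}\frac{dy}{y}+O(z^2)
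=2z^2\sum_n|A_n|\,\ln\frac1z+O(z^2).
\label{S:Pi0}
\end{equation}

\smallskip
{\it Step 6. The dependence on $\eta$.}
For an interval $I=[\eta_1,\eta_2)$ allowed by Eq.~\eqref{S:region}, we show that
\begin{equation}
0\le\Phi(z,\eta_2)-\Phi(z,\eta_1)\le C|I|\times
\begin{cases}z^{m-1},&t\ne0,\\ 1,&t=0.\end{cases}
\label{S:wegner}
\end{equation}
The difference equals $\langle\sum_{\lambda\in I}u_0^2\rangle$, where $(\lambda,u)$ runs over real orthonormal eigenpairs of $x^2+T$. Wegner's one-site average~\cite{wegner} is not enough, because $x_0^2$ has an unbounded density. We average over pairs of cells instead.

First, if $T_{00}>0$ or $x_0^2<\lambda$, then
\begin{equation}
\max_{0<|j|\le2}|u_j|\ge c|u_0| .
\label{S:partner}
\end{equation}
To see this, take $u_0>0$. The eigenvalue equation at cell $0$ reads $\sum_{j\ne0}T_{0j}u_j=(\lambda-T_{00}-x_0^2)u_0$. If $T_{00}>0$, the claim follows because $\lambda$ is small. If $T_{00}\le0$ and $x_0^2<\lambda$, the right side is positive, so $T_{0j}u_j>0$ for some $j\neq0$. The equation at that cell is
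\begin{equation*}
x_j^2u_j+T_{j0}u_0=(\lambda-T_{00})u_j-\sum_{k\ne0,j}T_{jk}u_k .
\end{equation*}
The two terms on the left have the same sign. The right side thus has modulus at least $|T_{j0}|u_0$, which proves Eq.~\eqref{S:partner}.

For these eigenpairs, $u_0^2\le C\sum_{0<|j|\le2}\min(u_0^2,u_j^2)$. Fix $j$, take $X=\{0,j\}$, and write $(x_0,x_j)=\sqrt s\,(\cos\theta,\sin\theta)$. The measure becomes $\frac12z^2ds\,d\theta$. The potential on $X$ is $sQ$, where $Q=\cos^2\theta\,P_0+\sin^2\theta\,P_j$. By the Hellmann--Feynman theorem,
\begin{equation*}
\min(u_0^2,u_j^2)\le(u,Qu)=d\lambda/ds .
\end{equation*}
Change variables from $s$ to $\lambda$ on each eigenvalue branch. By inertia, at most $\nu(F)\le2$ branches cross a given level $\eta$ as $s$ grows from zero. Hence
\begin{equation}
\Bigl\langle\sum_{\lambda\in I}\min(u_0^2,u_j^2)\Bigr\rangle\le Cz^2\int_I\Prob\bigl(\nu(F)\ge1\bigr)\,d\eta .
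\label{S:pair}
\end{equation}
For $m\le3$ this is already within the bound \eqref{S:wegner}.

For $m\ge4$, suppose that at most $m-4$ cells of $B\setminus X$ have $x_n<R$. Together with $X$ they form a set $S$ of at most $m-2$ cells. By Eqs.~\eqref{S:strict} and \eqref{S:wall}, the Schur complement on $S$ is bounded below by a positive constant. The same bound holds for its own Schur complement $F_B$. The supposition fails with probability $O(z^{m-3})$, so Eq.~\eqref{S:local} gives $\Prob(\nu(F)\ge1)\le Cz^{m-3}$. Equation~\eqref{S:pair} is then at most $Cz^{m-1}|I|$.

The remaining eigenpairs have $T_{00}\le0$ and $x_0^2\ge\eta_1$. They occur only for $t=0$ or $m=1$. On this range $x_0^2$ has density at most $z/(2\sqrt{\eta_1})\le C$. Since $u_0^2=d\lambda/d(x_0^2)$, and at most one branch crosses each level, they contribute at most $C|I|$. This proves Eq.~\eqref{S:wegner}.

\smallskip
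{\it Step 7. The infinite lattice.}
Take $E,E'$ on the chosen side with $|E|<|E'|<2|E|$. Then
\begin{equation*}
\Phi(z',\eta')-\Phi(z,\eta)=\int_z^{z'}\Pi(s,\eta)\,\frac{ds}{s}+\bigl[\Phi(z',\eta')-\Phi(z',\eta)\bigr],
\end{equation*}
and all arguments lie in the region \eqref{S:region}. Our bounds on the right side are uniform in $M$, so they pass to $N(E')-N(E)$. Hence $N$ is locally Lipschitz for small $E\ne0$. It is also monotone in $|E|$ and, by Eq.~\eqref{S:crude}, tends to zero at $E=0$. It is therefore absolutely continuous up to $0$.

Let $E'\to E$ and use $dz/z=d|E|/(2|E|)$. Equations~\eqref{S:Pi} and \eqref{S:Pi0} give the leading terms of Eqs.~\eqref{eq:main} and \eqref{eq:log}. For $t\ne0$ that term is of order $z^{m-2}$, while the bracket adds only $O(z^{m-1})$. For $t=0$ the bracket adds $O(1)$. This completes the proof of both laws.

\medskip
{\sl Amplitudes ---}
Take nearest-neighbor hopping and $E<0$. For $0<t<1$ there are $2d$ dimers through the origin. Each binds when $(x_1^2+t)(x_2^2+t)<1$. With $x_1=\kappa\sin\phi/\sqrt t$, the area of this region is
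\begin{equation*}
\int_0^{\pi/2}\frac{\kappa^2\cos^2\phi\;d\phi}{\sqrt{1-\kappa^2\cos^2\phi}}=\mathsf K(\kappa)-\mathsf E(\kappa),
\end{equation*}
which gives Eq.~\eqref{eq:dimer}.

At $t=1$ there are $3d(2d-1)$ connected triples through the origin, and all are paths. If $a,b$ are the values of $x$ at the two ends, the middle value must satisfy $x^2<(1+a^2)^{-1}+(1+b^2)^{-1}-1$. With $u=ab$, the volume is
\begin{equation*}
\iint_{ab<1}\sqrt{\frac{1-a^2b^2}{(1+a^2)(1+b^2)}}\,da\,db
=\int_0^1du\,\sqrt{1-u^2}\int_0^\infty\frac{da}{\sqrt{(1+a^2)(a^2+u^2)}}=v_3,
\end{equation*}
which gives Eq.~\eqref{eq:trimer}.

\medskip
{\sl Gap Edge ---}
Take nearest-neighbor hopping, $t\ge2d$ and $E<0$. After the sublattice sign change, $K=x^2+(2d-A)-\delta$, and $(u,(2d-A)u)=\|\nabla u\|^2$ with $\nabla$ the lattice gradient. For $\delta\le0$ we have $K\ge0$, which proves the gap.

For the tail we follow Lifshitz's rare-region argument~\cite{lifshitz,BK}, keeping track of the energy dependence of the disorder. For fixed $a>0$, as $\delta\to0$,
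\begin{equation}
\Prob(x_n^2\le a\delta)=z\sqrt{a\delta}=\delta^{\beta+o(1)} .
\label{S:cost}
\end{equation}
Indeed $z=4\sqrt\delta/W$ at $t=2d$, whereas $z$ has a positive limit for $t>2d$. Below, $a$ is large and the constants do not depend on it. We let $\delta\to0$ first and $a\to\infty$ afterwards.

\smallskip
{\it Lower bound.}
Sample on the lattice the Dirichlet ground state of a ball of volume $(1+C/a)(c_d/\delta)^{d/2}$. For small $\delta$ the result obeys $\|\nabla u\|^2<(1-1/a)\delta\|u\|^2$. If $x_n^2\le\delta/a$ throughout the ball, then $(u,Ku)<0$. Nonadjacent copies of the ball can be packed with density $c\delta^{d/2}$, and $\nu(K)$ is at least the number of copies meeting this condition. Equation~\eqref{S:cost} now gives the lower bound in Eq.~\eqref{eq:tail}.

\smallskip
{\it Upper bound.}
Let $\chi_k$ be the translates of the normalized Dirichlet ground state of a lattice cube of side $l=\lceil a/\sqrt\delta\rceil$, viewed as diagonal matrices. Then $\sum_k\chi_k^2=1$ and
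\begin{equation*}
\sum_k\chi_kK\chi_k=K+\Bigl(1-\cos\frac{\pi}{l+1}\Bigr)A\le K+\frac{d\pi^2}{l^2}.
\end{equation*}
Put $\delta'=(1+d\pi^2/a^2)\delta$. Since $\nu$ is subadditive, $\langle\nu(K)\rangle/M$ is at most $l^d$ times the probability that a given cube supports a normalized $u$ with
\begin{equation*}
\|\nabla u\|^2+(u,x^2u)<\delta' .
\end{equation*}
On this event, let $S$ be the set of cells of the cube with $x_n^2\le a\delta$. The weight of $u$ outside $S$ is at most $2/a$. We show that $S$ must be large.

Extend $u$ to a function $\bar u$ that is constant on unit cubes, and regard $S$ as a union of such cubes. Let $\tilde u$ be the convolution of $\bar u$ with the indicator of the unit cube. Then $\|\nabla\tilde u\|^2\le\|\nabla u\|^2\le\delta'$ and $\|\tilde u-\bar u\|\le C\sqrt{\delta'}$. For small $\delta$, the squared norm of $\tilde u$ outside $S$ is thus at most $3/a$, and its norm on $S$ is at least $1-3/a$.

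Set $h=\max(|\tilde u|-a^{-1/4}|S|^{-1/2},0)$. Then $\|\nabla h\|^2\le\delta'$ and $\|h\|\ge1-4a^{-1/4}$. By Chebyshev's inequality, $\operatorname{vol}\{h>0\}\le(1+3a^{-1/2})|S|$. The Faber--Krahn inequality in $\mathbb R^d$ states that $\|\nabla h\|^2\ge c_d\operatorname{vol}\{h>0\}^{-2/d}\|h\|^2$. Therefore
\begin{equation*}
|S|\ge k_*=(1-Ca^{-1/4})(c_d/\delta)^{d/2}.
\end{equation*}
This has probability at most $2^{l^d}(z\sqrt{a\delta})^{k_*}$. At fixed $a$, $l^d$ is negligible against $\delta^{-d/2}\ln(1/\delta)$, and Eq.~\eqref{eq:tail} follows.

\medskip
{\sl Localization Length ---}
We now work on the infinite lattice and adapt the Simon--Wolff argument~\cite{SW} to the off-diagonal disorder of Eq.~\eqref{eq:H}. Let $e_n$ be the $p$-orbital of cell $n$. Let $\mu$ be the spectral measure of $e_0$, and $g(\zeta)=(e_0,(H-\zeta)^{-1}e_0)$ for $\operatorname{Im}\zeta>0$.

\smallskip
{\it Spectral averaging.}
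With $s=\epsilon_0^2$ we have $1/g=s/\zeta-\Sigma$, where $\Sigma$ is independent of $s$. Hence
\begin{equation*}
\int_0^{W^2/4}g\,ds=\zeta\,\bigl[\ln g|_{s=0}-\ln g|_{s=W^2/4}\bigr].
\end{equation*}
For bounded $\zeta$ we have $0<\arg g<\pi$ and $c\operatorname{Im}\zeta\le|g|\le1/\operatorname{Im}\zeta$. The imaginary part of the right side is therefore bounded, so $\int\mu\,ds$ is absolutely continuous. The law of $s$ is absolutely continuous too. Consequently, a Lebesgue-null set of energies that does not depend on $\epsilon_0$ almost surely has $\mu$-measure zero.

\smallskip
{\it Exponential decay.}
Let $\psi^\zeta=(H-\zeta)^{-1}e_0/g$. Its components are $p_0=1$, $p_n=\sum_jG^{\mathbb Z^d\setminus0}_{nj}A_j$ for $n\ne0$, and $f_n=\epsilon_np_n/\zeta$. The $p_n$ do not depend on $\epsilon_0$.

Fix a real $E\neq0$, and put $\zeta=E+i/k$ and $\gamma=\ln z^{-2}-C_1$. By Eq.~\eqref{S:fm} we can choose $C_1$, depending only on $A$, so that whenever $\gamma>0$ the sum
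\begin{equation*}
Y_k=\sum_n\bigl(e^{\gamma|n|}|p_n|\bigr)^{1/3}
\end{equation*}
has bounded mean as $k\to\infty$. The condition $\gamma>0$ defines the window $|E|<cW^2$. By Fatou's lemma, $\liminf_kY_k<\infty$ almost surely. Fubini's theorem and spectral averaging show that, almost surely, this holds for $\mu$-almost every $E$ in the window.

Along a subsequence, $\psi^\zeta$ then converges in norm to a vector $\psi$ with $p_0=1$ and $\sup_ne^{\gamma|n|}|\psi_n|<\infty$. We also have
\begin{equation*}
\|\psi^\zeta\|^2=\frac{\operatorname{Im}g}{|g|^2\operatorname{Im}\zeta},
\end{equation*}
and $\liminf_k\operatorname{Im}g>0$ for $\mu$-almost every $E$. Hence $|g|\to\infty$ along the subsequence. Since $(H-\zeta)\psi^\zeta=e_0/g$, we get $H\psi=E\psi$. So $E$ is an atom of $\mu$, and $\psi$ is proportional to the projection of $e_0$ on the eigenspace.

The same holds for every $e_n$. All $\epsilon_n$ are nonzero, so the vectors $e_n$ and $He_n$ span a dense subspace. The projections of the $e_n$ therefore span the whole spectral subspace of the window. Orthonormalizing them within each eigenspace involves only finite combinations. This gives a complete set of eigenstates with $\xi^{-1}\ge\ln z^{-2}-C_1$.

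\smallskip
{\it No faster decay.}
Choose a linear function $\varphi$ whose maximum over $\{j:A_j\ne0\}$ equals one and is attained at a single vector $j_*$. Then $\varphi(n)\le|n|$. Suppose that $Kp=0$, $p\ne0$ and $\sup_ne^{\gamma|n|}|p_n|<\infty$ for some $\gamma>0$. The numbers $b_n=e^{\gamma\varphi(n)}|p_n|$ are bounded, and the equation at cell $n$ gives
\begin{equation*}
|A_{j_*}|\,b_{n-j_*}\le(z^{-2}+C)e^{-\gamma}b_n+\sum_{j\ne j_*}|A_j|\,e^{-\gamma[1-\varphi(j)]}\,b_{n-j}.
\end{equation*}
Taking the supremum over $n$ yields $|A_{j_*}|\le(z^{-2}+C)e^{-\gamma}+Ce^{-c\gamma}$. Hence $\gamma\le\ln z^{-2}+C$, which completes the proof of Eq.~\eqref{eq:xi}.

\smallskip
{\it The chain.}
For an open chain of $M$ cells, $|\det(H-\zeta)|=|2\zeta|^M|p_{M+1}|$, where $p$ solves the recursion with $p_0=0$ and $p_1=1$. The other entries of the transfer matrix are determinants of the same kind. For nonreal $\zeta$ this gives the Thouless relation~\cite{thouless}
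\begin{equation*}
\xi^{-1}(\zeta)=\int\ln|\zeta-E'|\,d\mathcal N(E')-\ln|2\zeta|,
\end{equation*}
where $\mathcal N$ is the density of states measure per cell. Both sides are subharmonic for $\zeta\ne0$, so they agree at real energies as well, as in Ref.~\cite{CS}.

The identity $|\det H|=\prod_n\epsilon_n^2$ gives $\int\ln|E'|\,d\mathcal N=\langle\ln\epsilon_0^2\rangle=\ln(W^2/4)-2$. Here Eq.~\eqref{S:crude} justifies the limit $M\to\infty$. Subtracting, we obtain the exact formula
\begin{equation}
\xi^{-1}(E)=\ln\frac{W^2}{8|E|}-2+\int\ln\Bigl|1-\frac E{E'}\Bigr|\,d\mathcal N(E').
\end{equation}
Energies $E'$ outside a fixed neighborhood of zero contribute $O(|E|)$ to the integral. Inside it, for $0\le t<2$, Eqs.~\eqref{eq:main} and \eqref{eq:log} give $\sqrt{|E'|}\,\rho(E')=\Theta(E')\sqrt{2t}/W+o(1)$. Substitute $|E'|=|E|u^2$ and use dominated convergence. The integral becomes
\begin{equation*}
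\frac{2\sqrt{2t|E|}}{W}\int_0^\infty\ln\Bigl|1-\frac{\sgn E}{u^2}\Bigr|\,du+o(\sqrt{|E|}).
\end{equation*}
The last integral equals $0$ for $E>0$ and $\pi$ for $E<0$. This proves Eq.~\eqref{eq:xi1}.

\begin{thebibliography}{99}
\bibitem{reviews} D. Leykam, A. Andreanov, and S. Flach, Adv. Phys. X {\bf 3}, 1473052 (2018); C. Danieli and S. Flach, arXiv:2603.04248.
\bibitem{chalker} J. T. Chalker, T. S. Pickles, and P. Shukla, Phys. Rev. B {\bf 82}, 104209 (2010).
\bibitem{detangling} S. Flach, D. Leykam, J. D. Bodyfelt, P. Matthies, and A. S. Desyatnikov, Europhys. Lett. {\bf 105}, 30001 (2014).
\bibitem{BLDYF} J. D. Bodyfelt, D. Leykam, C. Danieli, X. Yu, and S. Flach, Phys. Rev. Lett. {\bf 113}, 236403 (2014); arXiv:1407.8345.
\bibitem{leykam17} D. Leykam, J. D. Bodyfelt, A. S. Desyatnikov, and S. Flach, Eur. Phys. J. B {\bf 90}, 1 (2017).
\bibitem{luck19} J. M. Luck, {\it Scaling laws for weakly disordered 1D flat bands}, arXiv:1812.02959.
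\bibitem{gneiting} C. Gneiting, Z. Li, and F. Nori, {\it Lifetime of flatband states}, arXiv:1803.00813.
\bibitem{danieli15} C. Danieli, J. D. Bodyfelt, and S. Flach, Phys. Rev. B {\bf 91}, 235134 (2015).
\bibitem{lu25} Z. Lu, H. Liu, Y. Zhang, and Z. Xu, {\it Exact multiple anomalous mobility edges in a flat band geometry}, arXiv:2505.10766.
\bibitem{KMM} W. Kirsch, B. Metzger, and P. M\"uller, {\it Random block operators}, arXiv:1009.3795.
\bibitem{fano} A. Ramachandran, C. Danieli, and S. Flach, {\it Fano resonances in flat band networks}, arXiv:1801.03210.
\bibitem{FK} Y. Shlapentokh-Rothman, {\it An asymptotic Faber--Krahn inequality for the combinatorial Laplacian on $\mathbb Z^2$}, arXiv:1008.4092.
\bibitem{lifshitz} I. M. Lifshitz, Adv. Phys. {\bf 13}, 483 (1964); J. M. Luck and Th. M. Nieuwenhuizen, J. Stat. Phys. {\bf 52}, 1 (1988).
\bibitem{BK} M. Biskup and W. K\"onig, Ann. Probab. {\bf 29}, 636 (2001).
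\bibitem{haynsworth} E. V. Haynsworth, Linear Algebra Appl. {\bf 1}, 73 (1968).
\bibitem{AM} M. Aizenman and S. Molchanov, Commun. Math. Phys. {\bf 157}, 245 (1993).
\bibitem{hundertmark} D. Hundertmark, {\it A short introduction to Anderson localization}, in {\it Analysis and Stochastics of Growth Processes and Interface Models} (Oxford University Press, 2008).
\bibitem{russo} L. Russo, Z. Wahrsch. Verw. Gebiete {\bf 56}, 229 (1981).
\bibitem{wegner} F. Wegner, Z. Phys. B {\bf 44}, 9 (1981).
\bibitem{SW} B. Simon and T. Wolff, Commun. Pure Appl. Math. {\bf 39}, 75 (1986).
\bibitem{thouless} D. J. Thouless, J. Phys. C {\bf 5}, 77 (1972).
\bibitem{CS} W. Craig and B. Simon, Duke Math. J. {\bf 50}, 551 (1983).
\end{thebibliography}

\end{document}
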